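\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\MMD}{\mathrm{MMD}}

\title{Kernel Herding with the Gaussian Kernel \\ Has the Monte Carlo Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel herding approximates a probability by $n$ equally weighted points, chosen greedily so as to match its kernel mean embedding. It was introduced with the promise of an error of order $1/n$, but for the kernels used in practice the general guarantee has remained the Monte Carlo rate $n^{-1/2}$. We show that the exponent of this guarantee cannot be improved for the Gaussian kernel. In every dimension we construct a smooth, positive, light-tailed density on which herding has error $n^{-1/2-o(1)}$ infinitely often, however ties are broken. The proof rests on a conflict between two requirements: a small error keeps the points near the peaks of the target, while each point has to be critical for a potential whose slope is constantly changed by the other points. The same conflict shows that i) the rate $1/n$ fails by more than any power of $\log n$ for a sub-Gaussian density in the Schwartz class; ii) on a compact domain, the exponent is $1/2$ for the generic target and for all the usual smooth kernels.

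\medskip
\noindent\emph{Keywords}. Conditional Gradient, Kernel Herding, Kernel Mean Embedding, Lower Bound, Maximum Mean Discrepancy.
\end{abstract}

\section{Introduction}

Replacing a probability by a few representative points is a basic step in numerical integration, filtering and the compression of posterior samples. One of the best known ways of choosing the points is kernel herding \citep{welling2009,chen2010}. Given a target $P$ on a space $\XX$ and a kernel $k$ with mean embedding $m_P=\int k(x,\cdot)\,\diff P(x)$, it sets, for $n\ge0$,
\begin{equation}\label{eq:herding}
x_{n+1}\in\operatorname*{arg\,min}_{x\in\XX}w_n(x),\qquad w_n=\sum_{i=1}^nk(x_i,\cdot)-(n+1)\,m_P .
\end{equation}
We call any solution of \eqref{eq:herding} a \emph{herding sequence}. Its error is the maximum mean discrepancy \citep{gretton2012}
\[
\MMD_n=\Bigl\|\frac1n\sum_{i=1}^nk(x_i,\cdot)-m_P\Bigr\|,
\]
where the norm is that of the Reproducing Kernel Hilbert Space (RKHS) of $k$. When $k(x,x)$ is constant, \eqref{eq:herding} picks at each step the point that makes the next error smallest.

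Independent sampling gives an error of order $n^{-1/2}$, and a short argument shows that herding is never slower. Its appeal comes from the bound $\MMD_n=\mathcal O(1/n)$ of \citet{chen2010}, which they illustrated with the Gaussian kernel and Gaussian mixture targets. That bound needs $m_P$ to be an interior point of the set of all mean embeddings. \citet{bach2012} identified herding with a conditional gradient method and showed that, for a continuous kernel on a compact space, this assumption fails whenever the RKHS has infinite dimension. Since experiments still showed fast convergence, they left the true rate as an open problem.

The aim of this work is to determine that rate, in the worst case over targets, for the Gaussian kernel and for other standard smooth kernels. An explicit example shows both why the rate $1/n$ is plausible and how fragile it is. Its proof is in the Supplementary Material.

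\begin{example}\label{ex:circle}
On the circle $\RR/2\pi\ZZ$, take the periodic Gaussian kernel $k(x,x')=\sum_{j\in\ZZ}q^{j^2}\cos(j(x-x'))$ with $q\in(0,1)$, and let $P$ have density proportional to $1+2a\cos(Mx)$, where $M$ is a power of $2$. If $a=0$, every herding sequence has $\MMD_n=\mathcal O(1/n)$. If instead $1/a\ge3$ is an odd integer and $n=\lfloor a\,q^{-3M^2}/5\rfloor\ge1$ with $q^{M^2}\le1/2$, then every herding sequence has
\[
\MMD_n\ge\bigl(a/(10n)\bigr)^{2/3}.
\]
\end{example}

Letting $M\to\infty$ with $a$ of order $\exp(-M^{3/2})$, we obtain densities that tend to the uniform one on every complex strip, and errors of at least $n^{-2/3-o(1)}$. Hence no bound of order $1/n$ holds uniformly on an analytic neighbourhood of the uniform density. However, the target in Example~\ref{ex:circle} changes with $n$, and the exponent is not $1/2$. We remove both limitations below.

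Earlier work on the problem is of two kinds. On the positive side, the rate $1/n$ holds in finite dimension under the interior assumption \citep{chen2010,bach2012,lacoste2015}, and \citet{wirth2023} proved it in infinite dimension for a periodic Sobolev kernel with the uniform target. For general targets, the analysis of greedy methods in \citet{pronzato2023} gives the Monte Carlo rate. On the negative side, lower bounds for the conditional gradient method go back to \citet{canon1968}, but they concern exact line search on a polytope. The closest result to ours is due to \citet{grunewalder2022}, who built a special infinite-dimensional RKHS in which the rate $1/n$ fails. To our knowledge, no lower bound of this kind was available for a kernel in common use.

Equal weights are not the obstacle. For the Gaussian kernel and a target with sub-exponential tails, kernel thinning produces $n$ equally weighted points with error $n^{-1}(\log n)^{\mathcal O(1)}$ \citep{dwivedi2024}. All our targets have such tails, so the losses that we prove are caused by the greedy rule itself.

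\subsection*{Overview and Organization of the Main Results}

Section~\ref{sec:prelim} collects the identities satisfied by the potential $w_n$. Section~\ref{sec:cluster} contains the main estimate, which bounds the slope of the potential at the moments when herding visits a small cluster of atoms.

In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}: for the Gaussian kernel on $\RR^d$, there is a mixture of normals with a smooth positive density and light tails such that
\[
\limsup_{n\to\infty}\frac{\log\MMD_n}{\log n}=-\frac12 .
\]
This density is unbounded. In Section~\ref{sec:bounded} we turn to densities with bounded derivatives, and show that the rate $1/n$ fails for them as well (Theorem~\ref{thm:bounded}).

Finally, Section~\ref{sec:generic} treats compact domains and general translation invariant kernels. There the slow rate is typical in the sense of Baire category (Theorem~\ref{thm:generic}). All proofs are given in the Supplementary Material that follows the references.

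\section{Preliminaries on Kernel Herding}\label{sec:prelim}

From now on $\XX\subseteq\RR^d$ and
\begin{equation}\label{eq:kernel}
k(x,x')=\int e^{i\langle\xi,x-x'\rangle}\varphi(\xi)\,\diff\xi,
\end{equation}
where $\varphi$ is an even probability density, bounded below by a positive constant near the origin. The RKHS $\HH_k$ consists of the continuous $f\in L^2(\RR^d)$ with $\int|\hat f|^2/\varphi<\infty$; see \citet[Chapter~10]{wendland2005}. The \emph{Gaussian kernel} is $k(x,x')=\exp(-|x-x'|^2/2)$, and other bandwidths follow by rescaling.

We use two consequences of this description. First, if $\varphi$ has a finite moment of order $2r$, then every $f\in\HH_k$ is of class $C^r$, with derivatives up to order $r$ bounded by a constant times $\|f\|$. Second, in both of our settings there is a function $\psi$, positive on $\XX$, such that $Q\psi\in\HH_k$ for every polynomial $Q$. For the Gaussian kernel on $\RR^d$ we take $\psi(x)=\exp(-|x|^2/4)$. For compact $\XX$ we take the Fourier transform of a smooth, even, non-negative bump with sufficiently small support. In either case $\|Q\psi\|$ is bounded in terms of the degree and the coefficients of $Q$.

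Herding sequences exist in both settings. This is clear for compact $\XX$. For the Gaussian kernel on $\RR^d$, the potential $w_n$ vanishes at infinity and has a negative Lebesgue integral, so it attains its minimum.

Since $|n\,\MMD_n-\|w_n\||\le1$, the rate of herding is determined by the growth of $\|w_n\|$. We set
\[
F_n=\int w_n\,\diff P-\min_{\XX}w_n\ge0 .
\]
The next lemma is the classical energy estimate.

\begin{lemma}\label{lem:energy}
Every herding sequence satisfies $\|w_N\|^2+2\sum_{n<N}F_n\le4N+1$. In particular, $\MMD_n\le4/\sqrt n$ for $n\ge1$.
\end{lemma}

Thus, on average over time, $w_n$ is close to its minimum at the places where $P$ has mass. By the reproducing property, for $n<n'$ and $f\in\HH_k$,
\begin{equation}\label{eq:count}
\Bigl|\sum_{i=n+1}^{n'}f(x_i)-(n'-n)\int f\,\diff P\Bigr|\le\bigl(\|w_n\|+\|w_{n'}\|\bigr)\|f\|.
\end{equation}
Let $e$ be the first coordinate vector and $\partial_1$ the corresponding derivative, and put $b_z(x)=\partial_1k(x,\cdot)(z)$. Differentiating \eqref{eq:herding} gives
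\begin{equation}\label{eq:slope}
\partial_1w_{n'}(z)-\partial_1w_n(z)=\sum_{i=n+1}^{n'}b_z(x_i)-(n'-n)\int b_z\,\diff P .
\end{equation}

\section{Visiting a Cluster of Atoms}\label{sec:cluster}

We first describe the mechanism informally. Suppose that $P$ has finitely many atoms and that $\|w_n\|\le R$ for a long time. Applying \eqref{eq:count} to a non-negative function that vanishes at the atoms, we see that most points lie very near them. Each point is critical for the potential, so the slope at an atom is almost zero whenever that atom is visited. Between two visits, however, the slope changes by \eqref{eq:slope}, and for suitable irrational weights this change cannot be small.

The two facts can only be reconciled by a large curvature of the potential. In general the curvature may be as large as $R$. We reduce it by splitting one atom into $m$ atoms at mutual distances of order $\ell$: a potential that is close to its minimum at all of them must be flat.

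\begin{lemma}\label{lem:flat}
Let $m\ge1$ and $0<\tau\le\ell/2$. Let $\Omega\subseteq\RR^d$ be open and convex and contain $z+te$ for all $t\in[-\ell,m\ell]$. Let $f\in C^{2m}(\Omega)$ have directional derivatives of orders $2$ and $2m$ bounded by $K$. Suppose that $f$ attains its minimum at $x=z+te+y$, where $y\perp e$ and $|t-j\ell|\le\tau$ for some $j\in\{0,\dots,m-1\}$. Suppose also that $f(z+i\ell e)-f(x)\le H$ for $i=0,\dots,m-1$. Then
\[
|\partial_1f(z+j\ell e)|\le C_m\Bigl(\bigl(H+K\ell^{2m}\bigr)\frac{\tau}{\ell^2}+\frac{K|y|^2}{\tau}\Bigr).
\]
\end{lemma}

The last step of the proof is the inequality for non-negative functions used by \citet{glaeser1963}. When $K\approx\ell^{-2m}$, Lemma~\ref{lem:flat} replaces the curvature $K$ by about $K^{1/m}$. This gain brings the exponent to $1/2$ as $m$ grows.

\section{The Monte Carlo Exponent for a Smooth Density}\label{sec:main}

In this section and the next, $k$ is the Gaussian kernel and $\XX=\RR^d$. We smooth the atoms and place them far from the rest of the target, about which nothing else needs to be known. We say that a non-negative measure $\rho$ is \emph{$N$-far from $z$} if
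\[
\int\exp(-|x-z|^2/8)\,\diff\rho(x)\le1/N .
\]

\begin{proposition}\label{prop:cluster}
For every $m\ge1$ there is $M_0=M_0(m,d)$ with the following property. For an integer $M\ge M_0$ and $z\in\RR^d$, set
\[
p=\frac1{M+\sqrt2},\qquad\ell=p^2,\qquad N=\lceil p^{-8m-20}\rceil,\qquad
\nu=p\,\delta_{z+e}+\frac pm\sum_{j=0}^{m-1}\delta_{z+j\ell e}.
\]
If $P=\nu*\mathcal N(0,N^{-2}I)+\rho$ is a probability and $\rho$ is $N$-far from $z$, then every herding sequence satisfies $\max_{n\le N}\|w_n\|>p^{-4m}$.
\end{proposition}

The lower bound is of order $N^{m/(2m+5)}$. Using one such component for each $m$ gives a single target.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a countable mixture of normals $P$ on $\RR^d$, with a strictly positive $C^\infty$ density and $\int\exp(|x|^\alpha)\,\diff P<\infty$ for all $0<\alpha<2$, such that every herding sequence for the Gaussian kernel satisfies
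\[
\limsup_{n\to\infty}\frac{\log\MMD_n}{\log n}=-\frac12 .
\]
\end{theorem}

In particular, for no $\delta>0$ does the bound $\MMD_n=\mathcal O(n^{-1/2-\delta})$ hold for all smooth light-tailed densities, even if the constant may depend on the target.

\section{Densities with Bounded Derivatives}\label{sec:bounded}

The peaks in Theorem~\ref{thm:main} are narrow compared with their mass, so their heights diverge. To keep them low, the arithmetic obstruction must not deteriorate when the mass is small. We achieve this with three atoms, balanced so that the integral in \eqref{eq:slope} vanishes at the middle one. Let $a_0\in(1,2)$ solve $\sqrt2\,a_0\exp(-a_0^2/2)=\exp(-1/2)$.

\begin{proposition}\label{prop:three}
There is $R_0=R_0(d)$ with the following property. For $R\ge R_0$, $0<p\le1/4$ and $z\in\RR^d$, set
\[
N=\lceil R^{12}/p\rceil,\qquad\nu=p\bigl(\delta_z+\delta_{z+e}+\sqrt2\,\delta_{z-a_0e}\bigr).
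\]
If $P=\nu*\mathcal N(0,R^{-12}I)+\rho$ is a probability and $\rho$ is $N$-far from $z$, then every herding sequence satisfies $\max_{n\le N}\|w_n\|>R$.
\end{proposition}

The width of the peaks no longer depends on $p$, so they can be made as low as we wish.

\begin{theorem}\label{thm:bounded}
Let $d\ge1$ and $r\ge0$ be integers. There are countable mixtures of normals $P$ and $P'$ on $\RR^d$, with strictly positive $C^\infty$ densities and sub-Gaussian tails, such that for the Gaussian kernel:
\begin{itemize}
\item[(i)] the density of $P$ has bounded derivatives up to order $r$, and every herding sequence has $\MMD_n\ge n^{-1+1/(6d+6r+14)}$ for infinitely many $n$;
\item[(ii)] the density of $P'$ is a Schwartz function, and every herding sequence has $\MMD_n\ge n^{-1+1/\log\log n}$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\section{Generic Targets for Smooth Kernels}\label{sec:generic}

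We now show that the phenomenon depends neither on the Gaussian kernel nor on an unbounded domain. Let $\XX\subset\RR^d$ be compact and equal to the closure of its non-empty interior, and endow the set $\mathcal P(\XX)$ of probabilities with the weak topology.

\begin{theorem}\label{thm:generic}
Let $k$ be as in \eqref{eq:kernel}, where $\varphi$ has a finite moment of order $4m$ for some integer $m\ge1$. For all $P$ in a dense $G_\delta$ subset of $\mathcal P(\XX)$, every herding sequence satisfies
\[
\limsup_{n\to\infty}\frac{\log\MMD_n}{\log n}\ge-\frac{m+1}{2m+1}.
\]
If $\varphi$ has moments of all orders, then on a dense $G_\delta$ subset this upper limit equals $-1/2$.
\end{theorem}

\begin{remark}
The last statement covers the Gaussian and the inverse multiquadric kernels. The first covers the Mat\'ern kernels with smoothness parameter larger than $2m$. Already for $m=1$ it rules out any rate polynomially faster than $n^{-2/3}$.
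\end{remark}

\section{Discussion}

We have shown that the elementary bound of Lemma~\ref{lem:energy} has the correct exponent for the Gaussian kernel, and that the rate $1/n$ fails even for sub-Gaussian densities in the Schwartz class. For the target of Theorem~\ref{thm:main}, herding is infinitely often worse than the best equally weighted points by a factor $n^{1/2-o(1)}$. The proofs require no description of the herding dynamics. They use only the energy estimate and the local behaviour of the potential at its minimum.

Some questions are not settled by our results. The lower bounds hold along subsequences. We obtain the exponent $1/2$ for a smooth unbounded density and for generic probabilities, which are singular; for bounded densities we only prove a polynomial loss with respect to $1/n$. Finally, our mixtures have infinitely many components, and the rate for a fixed normal target, or a fixed finite mixture, remains open.

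\begin{thebibliography}{99}

\bibitem[Bach et~al.(2012)]{bach2012}
F.~Bach, S.~Lacoste-Julien, and G.~Obozinski. On the equivalence between herding and conditional gradient algorithms. In \emph{International Conference on Machine Learning}, 2012.

\bibitem[Canon and Cullum(1968)]{canon1968}
M.~D. Canon and C.~D. Cullum. A tight upper bound on the rate of convergence of the Frank--Wolfe algorithm. \emph{SIAM J. Control}, 6:509--516, 1968.

\bibitem[Chen et~al.(2010)]{chen2010}
Y.~Chen, M.~Welling, and A.~Smola. Super-samples from kernel herding. In \emph{Uncertainty in Artificial Intelligence}, 2010.

\bibitem[Dwivedi and Mackey(2024)]{dwivedi2024}
R.~Dwivedi and L.~Mackey. Kernel thinning. \emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem[Glaeser(1963)]{glaeser1963}
G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier}, 13:203--210, 1963.

\bibitem[Gretton et~al.(2012)]{gretton2012}
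A.~Gretton, K.~M. Borgwardt, M.~J. Rasch, B.~Sch\"olkopf, and A.~Smola. A kernel two-sample test. \emph{J. Mach. Learn. Res.}, 13:723--773, 2012.

\bibitem[Gr\"unew\"alder(2022)]{grunewalder2022}
S.~Gr\"unew\"alder. Compressed empirical measures (in finite dimensions). \emph{arXiv:2204.08847}, 2022.

\bibitem[Lacoste-Julien et~al.(2015)]{lacoste2015}
S.~Lacoste-Julien, F.~Lindsten, and F.~Bach. Sequential kernel herding: Frank--Wolfe optimization for particle filtering. In \emph{Artificial Intelligence and Statistics}, 2015.

\bibitem[Pausinger(2021)]{pausinger2021}
F.~Pausinger. Greedy energy minimization can count in binary: point charges and the van der Corput sequence. \emph{Ann. Mat. Pura Appl.}, 200:165--186, 2021.

\bibitem[Pronzato(2023)]{pronzato2023}
L.~Pronzato. Performance analysis of greedy algorithms for minimising a maximum mean discrepancy. \emph{Stat. Comput.}, 33, 2023.

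\bibitem[Welling(2009)]{welling2009}
M.~Welling. Herding dynamical weights to learn. In \emph{International Conference on Machine Learning}, 2009.

\bibitem[Wendland(2005)]{wendland2005}
H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\bibitem[Wirth et~al.(2023)]{wirth2023}
E.~Wirth, T.~Kerdreux, and S.~Pokutta. Acceleration of Frank--Wolfe algorithms with open-loop step-sizes. In \emph{Artificial Intelligence and Statistics}, 2023.

\end{thebibliography}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{SM\arabic{section}}
\renewcommand{\theequation}{SM\arabic{equation}}
\renewcommand{\theHsection}{SM\arabic{section}}
\renewcommand{\theHequation}{SM\arabic{equation}}

\begin{center}{\Large Supplementary Material}\end{center}

Section~\ref{sm:example} justifies Example~\ref{ex:circle}, and Section~\ref{sm:proofs} proves the statements in the order in which they appear. The letters $c,C$ denote positive constants that may change from line to line. Note that the point $x_n$ chosen at \emph{step $n$} minimizes $w_{n-1}$.

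\section{Examples}\label{sm:example}

We prove the claims of Example~\ref{ex:circle}. Write $\theta_q(x)=\sum_jq^{j^2}\cos(jx)$. By Jacobi's triple product, $\theta_q$ is a strictly increasing function of $\cos x$. If $D$ is a coset of the subgroup of order $L$ and $u\in D$, then
\[
\sum_{x'\in D}k(x',x)=L\,\theta_{q^{L^2}}\bigl(L(x-u)\bigr).
\]
This function is minimized exactly on the set of midpoints $D'=D+\pi/L$.

\emph{Step 1: filling a coset.} The following binary structure is known for greedy sequences on the circle \citep{pausinger2021}. Let $D_0$ be a coset of size $M$, and suppose that during $M$ consecutive steps the potential is the sum of the kernels at the points added in these steps and of a function, possibly depending on the step, that is minimized exactly on $D_0$. We claim that these $M$ points fill $D_0$.

We show by induction that after $r<M$ steps the points form cosets $D_1,\dots,D_u$, whose sizes are the decreasing powers of $2$ in the binary expansion of $r$, with $D_1\cup D_1'\subseteq D_0$ and $D_{i+1}\cup D_{i+1}'\subseteq D_i'$. Given this, all the terms of the potential are minimized simultaneously, exactly on $D_u'$ (on $D_0$ if $r=0$). The next point forms a coset of size $1$ in that set. Whenever the last two cosets have the same size, they are some $D_i$ and $D_i'$, and we merge them into one coset of twice the size. This restores the inductive hypothesis, and after $M$ steps it gives $D_0$.

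If $a=0$, then $m_P$ is constant and the same induction runs forever, with $D_0$ the whole circle. Hence $n\,\MMD_n\le\sum_{j\ge0}2^j(\theta_{q^{4^j}}(0)-1)^{1/2}<\infty$.

\emph{Step 2: the choice of the coset.} Let $1/a\ge3$ be odd and $\lambda=q^{M^2}\le1/2$, so that $m_P(x)=1+2a\lambda\cos(Mx)$. Suppose that, for each $s<t$, the block of points $x_{sM+1},\dots,x_{(s+1)M}$ fills $\{x:Mx=y_s\}$ with $y_s\in\{0,\pi\}$. For $tM\le n<(t+1)M$, the contribution of these blocks and of the target to $w_n$ is, up to an additive constant and with $y=Mx$,
\begin{equation}\label{eq:Q}
2M\Bigl(\lambda u_n\cos y+\sum_{l\ge2}\lambda^{l^2}c_l\cos(ly)\Bigr),\qquad|c_l|\le t .
\end{equation}
Here $u_n\in[v_t-a,\,v_t-a/M]$ and $v_t=\sum_{s<t}\cos y_s-at$. We have $1-\cos(ly)\le l^2(1-\cos y)$ and $\sum_{l\ge2}l^2\lambda^{l^2}\le5\lambda^4$. Therefore, if $|u_n|>5t\lambda^3$, then \eqref{eq:Q} is minimized exactly at $y=0$ when $u_n<0$, and exactly at $y=\pi$ when $u_n>0$.

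Let $t<a/(5M\lambda^3)$. By Step 1, $v_t\le0$ gives $y_t=0$ and $v_{t+1}=v_t+1-a$, while $v_t\ge2a$ gives $y_t=\pi$ and $v_{t+1}=v_t-1-a$. Starting from $v_0=0$, this produces the cycle $0,\,1-a,\,-2a,\,1-3a,\dots,2a,\,-1+a,\,0$, so one of the two cases always applies. Hence the first $n=\lfloor a/(5\lambda^3)\rfloor$ points all satisfy $\cos(2Mx_i)=1$. The target has no Fourier mode at $\pm2M$, so $\MMD_n^2\ge2\lambda^4$. Since $\lambda^3>a/(10n)$, the claim follows.

\section{Proofs of the Statements}\label{sm:proofs}

\subsection*{Proof of Lemma~\ref{lem:energy}}

We have $w_{n+1}=w_n+k(x_{n+1},\cdot)-m_P$ and $\langle w_n,k(x_{n+1},\cdot)-m_P\rangle=-F_n$. Since $k(x,x)=1$, it follows that $\|w_{n+1}\|^2\le\|w_n\|^2-2F_n+4$. We sum over $n$ and use $\|w_0\|\le1$. Finally, $n\,\MMD_n\le\sqrt{4n+1}+1\le4\sqrt n$.

\subsection*{Proof of Lemma~\ref{lem:flat}}

Let $\phi(s)=f(z+se)-f(x)\ge0$ for $s\in[-\ell,m\ell]$. Let $T$ be the Taylor polynomial of degree $2m-1$ at $0$ of $u\mapsto\phi(\ell u)$. On $[-1,m]$, the remainder and its second derivative are bounded by $\eta=C_mK\ell^{2m}$. So $T+\eta$ is non-negative on $[-1,m]$, and at most $H+2\eta$ at the points $0,\dots,m-1$.

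A polynomial of degree at most $2m-1$ that is non-negative on $[-1,m]$ and vanishes at these $m$ interior points has $m$ double zeros, so it is zero. By compactness of the unit sphere of this cone of polynomials, any norm of $T+\eta$ is at most a constant times the sum of its values at these points. Hence
\[
|\phi''|\le\kappa:=C_m(H+K\ell^{2m})/\ell^2\quad\text{on }[-\ell,m\ell].
\]
Since $\nabla f(x)=0$, we have $\phi(t)\le K|y|^2/2$. The points $t\pm\tau$ lie in $[-\ell,m\ell]$, so
\[
0\le\phi(t\pm\tau)\le\phi(t)\pm\tau\phi'(t)+\kappa\tau^2/2 .
\]
Thus $|\phi'(t)|\le K|y|^2/(2\tau)+\kappa\tau/2$. We conclude with $|\phi'(j\ell)-\phi'(t)|\le\kappa\tau$.

\subsection*{Proof of Proposition~\ref{prop:cluster}}

Constants depend only on $m$ and $d$, and we take $p$ small. By translation, $z=0$. Let $R=p^{-4m}=\ell^{-2m}$, and assume by contradiction that $\|w_n\|\le R$ for all $n\le N$. For $x=te+y$ with $y\perp e$, define
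\[
G(x)=|y|^2+\prod_{j=0}^{m-1}(t-j\ell)^2,\qquad h(x)=\psi(x)|x-e|^2,\qquad g=hG .
\]
All the points $j\ell$ except the nearest one are at distance at least $\ell/2$ from $t$. Hence
\begin{equation}\label{eq:G}
G(x)\ge|y|^2+(\ell/2)^{2m-2}\min_j(t-j\ell)^2 .
\end{equation}
Moreover $G\ge c$ outside the ball $\{|x|\le1/2\}$.

\emph{Step 1: counting the points.} The functions $\psi,h,g$ have norm at most $C$. They are $C$-Lipschitz and bounded by $C\exp(-|x|^2/8)$, and the same two properties hold for $b_{z^*}$ when $|z^*|\le1/4$. So for each such function $f$,
\begin{equation}\label{eq:approx}
\Bigl|\int f\,\diff P-\int f\,\diff\nu\Bigr|\le C/N .
\end{equation}
Now $g$ vanishes on the support of $\nu$, and $R=o(pN)$ as $p\to0$. Therefore \eqref{eq:count} gives
\begin{equation}\label{eq:sums}
\sum_{n\le N}g(x_n)\le CR,\qquad\sum_{n\le N}\psi(x_n)\le CpN,\qquad\sum_{n\le N}h(x_n)\ge cpN .
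\end{equation}
Call step $n$ \emph{local} if $|x_n|\le3$. By the second bound there are at most $CpN$ local steps. We have $h\le C$ everywhere and $h\le Cg$ when $|x|>1/2$. By the first and third bounds, at least $cpN$ steps have $|x_n|\le1/2$.

Put $\eta=R/(p^2N)\le p^{4m+18}$. Call step $n$ a \emph{visit} if
\[
|x_n|\le1/2,\qquad g(x_n)\le\eta,\qquad F_{n-1}\le p^{-2}.
\]
By \eqref{eq:sums} and Lemma~\ref{lem:energy}, each of the last two conditions fails for at most $Cp^2N$ steps. So there are at least $cpN$ visits.

\emph{Step 2: the slope at a visit.} Let $n$ be a visit and $x_n=te+y$. Then $G(x_n)\le C\eta$, and \eqref{eq:G} gives
\[
|y|^2\le Cp^{4m+18},\qquad|t-j\ell|\le C\sqrt\eta\,\ell^{1-m}\le Cp^{11}
\]
for some $j$. We say that the visit is to the atom $j\ell e$. The function $w_{n-1}-\min w_{n-1}$ is non-negative and $CR$-Lipschitz, so its integral against $\nu$ is at most $F_{n-1}+CR/N\le2p^{-2}$. Its value at each of the $m$ atoms of the cluster is thus at most $H=2mp^{-3}$. Lemma~\ref{lem:flat} with $K=CR$ and $\tau=p^9$ yields
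\begin{equation}\label{eq:small}
|\partial_1w_{n-1}(j\ell e)|\le C\bigl(p^{-3}\,p^{9}\,p^{-4}+p^{18}\,p^{-9}\bigr)\le Cp^2 .
\end{equation}

\emph{Step 3: two visits to the same atom.} Some atom $z^*=j\ell e$ receives at least $cpN$ visits. For consecutive visits $n<n'$ to $z^*$, the intervals $I=\{n,\dots,n'-1\}$ are disjoint. Apply Markov's inequality to three quantities: the length of $I$, its number of local steps, and its sum of $g$. We obtain one such interval with
\[
|I|\le C/p,\qquad\text{at most $C$ local steps},\qquad\sum_{i\in I}g(x_i)\le\frac{CR}{pN}\le C\eta .
\]
Let $\beta=\exp(-1/2)$, and recall that $b_{z^*}(x)=\langle x-z^*,e\rangle\exp(-|x-z^*|^2/2)$.

For $|x|>3$ we have $|b_{z^*}(x)|\le C\psi(x)\le Cg(x)$. So the non-local steps of $I$ contribute $\mathcal O(\eta)$ to $\sum_{i\in I}b_{z^*}(x_i)$. A local step of $I$ has $g(x_i)\le C\eta$, so $x_i$ is within $C\ell$ of either $e$ or $0$. It contributes $\beta+\mathcal O(\ell)$ in the first case and $\mathcal O(\ell)$ in the second. Let $N_1\le C$ be the number of steps of the first kind. By \eqref{eq:approx}, $\int b_{z^*}\,\diff P=p\beta+\mathcal O(p\ell)$. Hence \eqref{eq:slope} gives
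\[
\partial_1w_{n'-1}(z^*)-\partial_1w_{n-1}(z^*)=\beta\bigl(N_1-p|I|\bigr)+\mathcal O(p^2).
\]
By \eqref{eq:small}, the left-hand side is $\mathcal O(p^2)$. Dividing by $\beta p$, we get
\[
\bigl|N_1(M+\sqrt2)-|I|\bigr|\le Cp .
\]
If $N_1=0$, the left-hand side is at least $1$. If $1\le N_1\le C$, it is at least the distance from $N_1\sqrt2$ to $\ZZ$, which is at least $c$. For small $p$ this is a contradiction.

\subsection*{Proof of Theorem~\ref{thm:main}}

We first describe a way of assembling components, which we use again for Theorem~\ref{thm:bounded}. Let $N_j$ be integers, $L_j=(40\log N_j)^{1/2}$ and $z_j=L_je$, and assume that $L_j\ge8$ and $L_{j+1}\ge4L_j$. Let $\nu_j'$ be a non-negative combination of finitely many normals, with means within distance $2$ of $z_j$ and covariance $s_j^2I$, where $s_j\le1$. Assume that the total mass $\pi_0$ of all the $\nu_j'$ is at most $1/2$, and set
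\begin{equation}\label{eq:target}
P=(1-\pi_0)\,\mathcal N(0,I)+\sum_j\nu_j' .
\end{equation}
For $s\le1$,
\[
\int\exp(-|x-z|^2/8)\,\diff\mathcal N(u,s^2I)(x)\le\exp(-|u-z|^2/10).
\]
Every normal in $P-\nu_j'$ has its mean at distance at least $L_j/2$ from $z_j$. Hence $P-\nu_j'$ is $N_j$-far from $z_j$.

The density of $P$ is strictly positive. On a compact set and for large $j$, a fixed derivative of the density of $\nu_j'$ is at most $Cs_j^{-C}\exp(-L_j^2/(8s_j^2))$. This bound is summable in $j$, so the density is $C^\infty$.

Now, for each $m\ge1$, choose $M_m\ge M_0(m,d)$ growing so fast that the above assumptions hold. Let $p_m$, $N_m$ and $\nu_m'=\nu*\mathcal N(0,N_m^{-2}I)$ be as in Proposition~\ref{prop:cluster}, with $z=z_m$. We have $\log(1/p_m)\ge cL_m^2/m$ and $L_m\ge4^m$. For $0<\alpha<2$ this gives
\[
\int\exp(|x|^\alpha)\,\diff P\le C+C\sum_mp_m\exp\bigl(2(L_m+2)^\alpha\bigr)<\infty .
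\]
By Proposition~\ref{prop:cluster}, for every herding sequence and every $m$ there is $n_m\le N_m$ with
\[
\|w_{n_m}\|>p_m^{-4m}\ge(N_m/2)^{m/(2m+5)} .
\]
Lemma~\ref{lem:energy} forces $n_m\to\infty$. Since $n\,\MMD_n\ge\|w_n\|-1$, the upper limit in the statement is at least $-1/2$. It is at most $-1/2$ by Lemma~\ref{lem:energy}.

\subsection*{Proof of Proposition~\ref{prop:three}}

Constants depend only on $d$. Take $z=0$, denote the three atoms by $u_0=0$, $u_1=e$ and $u_2=-a_0e$, and assume that $\|w_n\|\le R$ for all $n\le N$. Let
\[
g=\psi\prod_{i=0}^2|x-u_i|^2,\qquad h_i=\psi\prod_{j\ne i}|x-u_j|^2,\qquad b=b_0 .
\]
With $\beta=\exp(-1/2)$, we have $b(u_0)=0$, $b(u_1)=\beta$ and $b(u_2)=-\beta/\sqrt2$. In particular $\int b\,\diff\nu=0$. The functions $\psi,g,h_i,b$ have bounded second derivatives and are bounded by $C\exp(-|x|^2/8)$. So each of them satisfies
\begin{equation}\label{eq:approx2}
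\Bigl|\int f\,\diff P-\int f\,\diff\nu\Bigr|\le CpR^{-12}+C/N\le CpR^{-12}.
\end{equation}
By \eqref{eq:count}, it follows that $\sum_{n\le N}g(x_n)\le CR$.

Let $T=\lceil R^2/p\rceil$. There are at least $cR^{10}$ disjoint windows of $3T$ consecutive steps in $\{1,\dots,N\}$. We fix one on which the sum of $g$ is at most $CR^{-9}$. By \eqref{eq:count} applied to $\psi$, it contains at most $CR^2$ steps with $|x_n|\le3$. Each of these points is within $CR^{-9/2}$ of an atom, and we call such a step a visit to that atom.

On each third of the window, \eqref{eq:count} gives $\sum h_i(x_n)\ge cpT-CR\ge cR^2$. Since $h_i\le16g$ when $|x-u_i|\ge1/4$, each third contains a visit to each atom. Let $n$ and $n'$ be visits to $u_0$ in the first and in the last third. As $\nabla w_{n-1}(x_n)=0$ and the second derivatives of $w_{n-1}$ are at most $CR$, we have $|\partial_1w_{n-1}(0)|\le CR^{-7/2}$. The same holds for $n'$.

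Let $N_1,N_2$ be the numbers of visits to $u_1,u_2$ among the steps $n,\dots,n'-1$. Then $1\le N_1,N_2\le CR^2$. In \eqref{eq:slope}, replacing each visit by its atom causes a total error of $\mathcal O(R^2R^{-9/2})$. The points with $|x|>3$ contribute $\mathcal O(R^{-9})$, because $|b|\le Cg$ there. The term involving $P$ is $\mathcal O(TpR^{-12})=\mathcal O(R^{-10})$ by \eqref{eq:approx2}. Hence $|\sqrt2N_1-N_2|\le CR^{-5/2}$. On the other hand,
\[
|\sqrt2N_1-N_2|=\frac{|2N_1^2-N_2^2|}{\sqrt2N_1+N_2}\ge cR^{-2}.
\]
For large $R$ this is a contradiction.

\subsection*{Proof of Theorem~\ref{thm:bounded}}

For $j\ge j_0$, with $j_0$ large, let
\[
R_j=\exp(100^j),\qquad p_j=R_j^{-A_j},\qquad N_j=\lceil R_j^{A_j+12}\rceil,
\]
where $A_j=6(d+r)+1$ in case (i) and $A_j=j$ in case (ii). We use \eqref{eq:target}, with $\nu_j'$ the smoothed component of Proposition~\ref{prop:three} at $z_j$, so that $s_j=R_j^{-6}$. The assumptions on $L_j$ and on the total mass hold. Since $p_j\le(N_j/2)^{-1/13}$ and $L_j^2=40\log N_j$, the function $\exp(c|x|^2)$ is integrable under the target for some $c>0$.

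A derivative of order $l$ of the density of $\nu_j'$, multiplied by $(1+|x|)^{l'}$, is bounded by
\[
C_{l,l'}\,L_j^{l'}R_j^{6(d+l)-A_j}.
\]
In case (i) this is summable in $j$ for $l\le r$. In case (ii) it is summable for all $l$ and $l'$. This gives the stated regularity.

By Proposition~\ref{prop:three}, there is $n_j\le N_j$ with $n_j\MMD_{n_j}\ge R_j-1$, and $n_j\to\infty$ by Lemma~\ref{lem:energy}. In case (i), $R_j-1\ge N_j^{1/(A_j+13)}$ for large $j$, and $A_j+13=6d+6r+14$. In case (ii), $\log N_j\le(j+13)\log R_j$ and $\log\log N_j\ge4j$, so $R_j-1\ge N_j^{1/\log\log N_j}$ for large $j$. Both lower bounds are eventually increasing functions of $N_j$, so they remain valid with $n_j$ in place of $N_j$.

\subsection*{Proof of Theorem~\ref{thm:generic}}

Fix $0<\alpha<m/(2m+1)$. Let $U_N$ be the set of $P\in\mathcal P(\XX)$ for which every herding sequence has $\max_{n\le N}\|w_n\|>N^\alpha$.

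\emph{Step 1: $U_N$ is open.} Let $P_l\notin U_N$ converge weakly to $P$. Then $m_{P_l}\to m_P$ in $\HH_k$, and hence uniformly. Along a subsequence, the first $N$ points of the corresponding herding sequences converge. Their limits satisfy \eqref{eq:herding} for $P$, with $\max_{n\le N}\|w_n\|\le N^\alpha$. So $P\notin U_N$.

\emph{Step 2: a dense set of atomic targets.} Consider the probabilities $\nu=\sum_{i=0}^Jp_i\delta_{z_i}$, with positive weights and distinct atoms in the interior of $\XX$, such that, with $b=b_{z_0}$,
\begin{equation}\label{eq:irr}
\int b\,\diff\nu\ \text{ is not a rational linear combination of }b(z_0),\dots,b(z_J).
\end{equation}
These are dense. Indeed, $b(z_0)=0$ and $\partial_1b(z_0)=\int\xi_1^2\varphi>0$, so we may add an atom near $z_0$ at which $b\ne0$. If we move a small mass from $z_0$ to this atom, then \eqref{eq:irr} holds for all but countably many values of that mass.

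\emph{Step 3: splitting an atom.} Fix such a $\nu$, and $\gamma>0$ with $2m/(4m+2+5\gamma)>\alpha$. Let $P_\ell$ be obtained from $\nu$ by spreading the mass of $z_0$ evenly over the points $z_0+j\ell e$, $0\le j<m$. Set
\[
R=\ell^{-2m},\qquad N=\lceil\ell^{-4m-2-5\gamma}\rceil .
\]
We claim that $P_\ell\in U_N$ for all small $\ell$. Otherwise, along a sequence $\ell\to0$, some herding sequence for $P_\ell$ has $\|w_n\|\le N^\alpha\le R$ for all $n\le N$. In what follows, constants do not depend on $\ell$.

Translate so that $z_0=0$. Take $G$ as in the proof of Proposition~\ref{prop:cluster}, and put $h=\psi\prod_{i\ge1}|x-z_i|^2$ and $g=hG$. Let $B$ be a small fixed ball centred at $0$, contained in the interior of $\XX$, on which $h\ge c$. By \eqref{eq:count},
\[
\sum_{n\le N}g(x_n)\le CR,\qquad\sum_{n\le N}h(x_n)\ge cN .
\]
Since $h\le Cg$ outside $B$, at least $cN$ steps have $x_n\in B$. All but $o(N)$ of them also satisfy $F_{n-1}\le\ell^{-\gamma}$ and $g(x_n)\le\ell^{-\gamma}R/N\le\ell^{2m+2+4\gamma}$. We call these steps visits.

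At a visit $x_n=te+y$, the bound \eqref{eq:G} gives $|y|^2\le C\ell^{2m+2+4\gamma}$ and $|t-j\ell|\le\tau:=C\ell^{2+2\gamma}$ for some $j$. Lemma~\ref{lem:flat}, applied on the interior of $B$ with $K=CR$ and $H=C\ell^{-\gamma}$, shows that
\[
|\partial_1w_{n-1}(j\ell e)|\le C(\ell^\gamma+\ell^{2\gamma})=o(1).
\]
Some atom $z^*$ of the cluster receives at least $cN$ visits. By Markov's inequality, two consecutive ones $n<n'$ satisfy $n'-n\le C$ and $\sum_{i=n}^{n'-1}g(x_i)\le CR/N=o(1)$.

As $\ell\to0$, the function $g$ converges uniformly on $\XX$ to a function whose zero set is $\{z_0,\dots,z_J\}$. So each of $x_n,\dots,x_{n'-1}$ is within $o(1)$ of one of these atoms. Let $N_i$ count the points near $z_i$. Then \eqref{eq:slope} at $z^*$ gives
\[
\sum_{i=0}^JN_i\,b(z_i)-(n'-n)\int b\,\diff\nu=o(1).
\]
The left-hand side takes finitely many values, and none of them is zero by \eqref{eq:irr}. This contradiction proves the claim.

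\emph{Step 4: conclusion.} We have $P_\ell\to\nu$ and $N\to\infty$ as $\ell\to0$. So $\bigcup_{N\ge N_0}U_N$ is open and dense for every $N_0$. The space $\mathcal P(\XX)$ is compact and metrizable. By Baire's theorem, the intersection of these sets over all $N_0$ and all rational $\alpha\in(0,m/(2m+1))$ is a dense $G_\delta$. For $P$ in this intersection and each such $\alpha$, every herding sequence has $\|w_n\|>n^\alpha$ infinitely often. This proves the first statement. The second follows by also intersecting over $m$ and using Lemma~\ref{lem:energy}.

\end{document}
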